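\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{indentfirst}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\connect}{\xleftrightarrow}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\H}{\mathbb H}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{One-arm exponents of high-dimensional percolation\\ from a single change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kozma and Nachmias that the critical one-arm probability of sufficiently spread-out percolation in dimensions $d>6$ is of order $n^{-2}$. The only mean-field input is the behaviour of the sum and of the second moment of the subcritical two-point function, known since the work of Hara and Slade in 1990. We lower the edge parameter, layer by layer, until the arm becomes impossible, and bound the entropy of this change by a geometric series. The proof needs no induction on scales, no sharp length and no regularity theory of clusters. With one more input, the same computation gives the half-space estimate of Chatterjee and Hanson.
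\end{abstract}

\section{Introduction}\label{sec:intro}

Critical Bernoulli percolation on $\Z^d$ has no infinite cluster exactly when the \emph{one-arm probability} $\P_{p_c}[0\connect{}\Lambda_n^c]$ tends to $0$, where $\Lambda_n:=[-n,n]^d\cap\Z^d$. In high dimensions, this convergence goes back to Hara and Slade \cite{HS90} and to Barsky and Aizenman \cite{BA91}. Its rate was found some twenty years later by Kozma and Nachmias \cite{KN11}: if $d>6$ and $\P_{p_c}[0\connect{}x]\asymp|x|^{2-d}$, the one-arm probability is of order $n^{-2}$. Their proof rests on a delicate study of the \emph{regular points} of a cluster, which was later simplified in \cite{ASS25}.

Shorter routes have since been found. Dewan and Muirhead \cite{DM23} used relative entropy to obtain the estimate up to a power of $\log n$. Van Engelenburg, Garban, Panis and Severo \cite{vEGPS} removed the logarithm for spread-out models. They combine the entropic bound with an induction on scales, which is driven by the estimates of Duminil-Copin and Panis \cite{DP24} on the \emph{sharp length}, that is, on the expected number $\varphi_p(S)$ of open edges through which the cluster of the origin in $S$ leaves $S$. Most recently, Panis and Schapira \cite{PS26} gave a proof without entropy, under the hypothesis of Kozma and Nachmias. They first bound $\varphi_{p_c}(S)$ for all $S$ and estimate the sharp length, using a partially reversed Simon--Lieb inequality and regular points.

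Each of these proofs of the sharp estimate thus has to control how a cluster meets the boundary of a domain. The purpose of this note is to show that this step can be omitted. Two sums of the unrestricted two-point function suffice.

\subsection{Definitions and statement of the results}

Let $|\cdot|$ be the $\ell^\infty$ norm and let $L\geq1$. Two distinct points $x,y\in\Z^d$ are joined by an edge, written $x\sim y$, when $|x-y|\leq L$. Under $\P_p$, the edges are open independently with probability $p$, and $p_c\in(0,1)$ is the critical point. We write $\{A\connect{S\:}B\}$ when some open path in $S$ joins $A$ to $B$, and set $\tau_p^S(x,y):=\P_p[x\connect{S\:}y]$. The superscript is dropped when $S=\Z^d$. The cluster of the origin is denoted by $\C$.

We prove the following result of \cite{KN11}, in the form given in \cite[Theorem~1.1]{vEGPS}.

\begin{Thm}\label{thm:main}
Let $d>6$. There is $L_0\geq1$ such that, for each $L\geq L_0$, one can find $c,C>0$ with
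\begin{equation}\label{eq:main}
\frac{c}{n^2}\leq\P_{p_c}[0\connect{}\Lambda_n^c]\leq\frac{C}{n^2}\qquad\text{for all }n\geq1.
\end{equation}
\end{Thm}

The argument adapts to the half-space $\H:=\{x\in\Z^d:x_1\geq0\}$, where the estimate is due to Chatterjee and Hanson \cite{CH20} and was reproved in \cite[Theorem~1.2]{vEGPS}.

\begin{Thm}\label{thm:half}
Let $d>6$. There is $L_0\geq1$ such that, for each $L\geq L_0$, one can find $c,C>0$ with
\begin{equation}\label{eq:half}
\frac{c}{n^3}\leq\P_{p_c}[0\connect{\H\:}\Lambda_n^c]\leq\frac{C}{n^3}\qquad\text{for all }n\geq1.
\end{equation}
\end{Thm}

\paragraph{Notations.} The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$ and $L$, unless we say otherwise. We let $D$ be the degree of the graph, and put $\jb{x}:=L+|x|$. For $p<p_c$ and $k\geq0$, we write
\begin{equation}
\delta:=p_c-p,\qquad m_k(p):=\sum_{x\in\Z^d}\jb{x}^k\tau_p(0,x),\qquad\chi(p):=m_0(p).
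\end{equation}
These sums are finite because $\tau_p$ decays exponentially \cite{Gri99}. Their analogues for $\tau_p^\H$ are denoted by $m_k^\H(p)$ and $\chi^\H(p)$.

\subsection{Strategy of the proof}

Like all earlier proofs, ours needs a mean-field input, which we do not reprove. It is the classical statement that $\gamma=1$ and $\nu_2=1/2$.

\begin{Thm}[Hara--Slade \cite{HS90}, with \cite{AN84}]\label{thm:input}
Let $d>6$ and let $L$ be large enough. For $0\leq p<p_c$,
\begin{equation}\label{eq:MF}\tag{MF}
\chi(p)\asymp\delta^{-1}\qquad\text{and}\qquad m_2(p)\asymp\delta^{-2}.
\end{equation}
\end{Thm}

\begin{Rem}\label{rem:input}
(1) The second estimate is usually written $\chi(p)^{-1}\sum_x|x|^2\tau_p(0,x)\asymp\delta^{-1}$ as $p\uparrow p_c$. The two forms are equivalent, since all the quantities in \eqref{eq:MF} are of order one when $p$ stays away from $p_c$.

(2) The lace expansion can be avoided. By \cite[Theorems~1.1 and~1.3, Corollary~1.4]{DP24}, for $p$ near $p_c$ there is a length $\xi\asymp\delta^{-1/2}$ such that $\tau_p(0,x)\lesssim\jb{x}^{2-d}e^{-|x|/\xi}$ for all $x$, and $\tau_p(0,x)\gtrsim\jb{x}^{2-d}$ for $|x|\leq c\xi$. Summing over $x$ gives \eqref{eq:MF}. It also gives Lemma~\ref{lem:moments} below, so a reader who starts from \cite{DP24}, as \cite{vEGPS} does, can skip that lemma.

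(3) We show that \eqref{eq:MF} implies \eqref{eq:main} for any $d\geq2$ and $L\geq1$. The proof applies unchanged to the nearest-neighbour model in the dimensions covered by \cite{HS90}.
\end{Rem}

In \cite{DM23,vEGPS}, the measure $\P_{p_c}$ is compared with $\P_p$ for one value $p<p_c$. The arm is still possible under $\P_p$, and the hard part is to show that it has become less likely by a constant factor. We compare instead with an inhomogeneous measure $\P_q$ under which the arm is \emph{impossible}. Its critical probability is then at most the relative entropy between the two laws of $\C$. This entropy is a first moment: each edge $e$ that touches $\C$ costs about $(p_c-q_e)^2$.

In the inner half of $\Lambda_n$, we take $p_c-q_e\asymp n^{-2}$. The expected volume is at most of order $n^2$, so the cost is $n^{-4}\cdot n^2=n^{-2}$. We then bring $q_e$ down to $0$ through a sequence of layers. From one layer to the next, the width is halved and $p_c-q_e$ is multiplied by $100$, which divides the correlation length by $10$. The $j$-th layer is therefore about $5^j$ correlation lengths thick. By Markov's inequality with the sixth moment, the expected volume beyond it is at most of order $5^{-6j}n^2$, while the price per edge is of order $100^{2j}n^{-4}$. Since $100^2<5^6$, the costs are summable.

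The required bound on $m_6$ follows from \eqref{eq:MF} in a few lines, and the lower bound in \eqref{eq:main} is H\"older's inequality. The complete proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:prelim} and~\ref{sec:full}. The half-space is treated in Section~\ref{sec:half}.

Several ingredients are borrowed. Lemma~\ref{lem:entropy} is a variant of the entropic bound of \cite{DM23}, where the parameter may already be changed on a subset of the edges; see \cite{Hut22,Gao26,RSZ26} for other uses of that method. Lemma~\ref{lem:sprinkling} is the inhomogeneous form of \cite[Lemma~2.4]{Hut19}, which is also the starting point of \cite{DMPS26}. The proof of Lemma~\ref{lem:moments} imitates Povzner's moment estimates for the Boltzmann equation \cite{Pov62}. Moments of order larger than four also appear in the one-arm criterion of Holmes and Perkins \cite{HP20} for time-indexed models. The second moment method for the lower bound goes back to Sakai \cite{Sak04}. As far as we know, the layered change of measure and the implication from \eqref{eq:MF} to \eqref{eq:main} are new.

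\section{Preliminaries}\label{sec:prelim}

For a family $q=(q_e)$ of numbers in $[0,p_c]$, let $\P_q$ be the measure under which the edges $e$ are open independently with probabilities $q_e$, and let $\tau_q$ be its two-point function. We use the BK inequality $\P_q[A\circ B]\leq\P_q[A]\P_q[B]$ for the disjoint occurrence of increasing events \cite[Section~2.3]{Gri99}. We also use its standard consequence, the tree-graph bound \cite{AN84}
\begin{equation}\label{eq:tree}
\P_p[0\connect{S\:}x,\ 0\connect{S\:}y]\leq\sum_{u\in S}\tau_p^S(0,u)\,\tau_p(u,x)\,\tau_p(u,y).
\end{equation}

\subsection{Changing the parameters}

The two lemmas of this subsection hold, with the same proofs, on any subgraph containing the origin. We say that an edge \emph{touches} $\C$ if one of its endpoints lies in $\C$.

\begin{Lem}\label{lem:entropy}
Let $\Lambda$ be a finite set containing $0$. If $\P_q[0\connect{}\Lambda^c]=0$, then
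\begin{equation}
\P_{p_c}[0\connect{}\Lambda^c]\leq\frac{1}{p_c(1-p_c)}\sum_e(p_c-q_e)^2\,\P_q[e\text{ touches }\C].
\end{equation}
\end{Lem}

\begin{proof}
View $\C$ as a graph, with its open edges. It takes a given value exactly when the edges touching that value are in prescribed states. The logarithm of the likelihood ratio of $\C$, under $\P_q$ with respect to $\P_{p_c}$, is therefore
\begin{equation*}
\ell=\sum_e\mathbf 1_{\{e\text{ touches }\C\}}\,\ell_e,\qquad
\ell_e:=\begin{cases}\log\frac{q_e}{p_c}&\text{if $e$ is open,}\\[2pt]\log\frac{1-q_e}{1-p_c}&\text{if $e$ is closed.}\end{cases}
\end{equation*}
Since $\C\subset\Lambda$ almost surely under $\P_q$, we have $\P_{p_c}[\C\subset\Lambda]\geq\E_q[e^{-\ell}]\geq1-\E_q[\ell]$. In other words, $\P_{p_c}[0\connect{}\Lambda^c]\leq\E_q[\ell]$. The event that $e$ touches $\C$ is independent of the state of $e$, because a path from $0$ can be stopped at the first endpoint of $e$ that it visits. Finally, $\log t\leq t-1$ gives $\E_q[\ell_e]\leq(p_c-q_e)^2/(p_c(1-p_c))$.
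\end{proof}

\begin{Lem}\label{lem:sprinkling}
If $q'_e\leq q_e$ for all $e$, then for every $x$,
\begin{equation}
\tau_q(0,x)\leq\tau_{q'}(0,x)+\frac{1}{1-p_c}\sum_{(u,v):\,u\sim v}\tau_q(0,u)\,(q_{uv}-q'_{uv})\,\tau_{q'}(v,x).
\end{equation}
\end{Lem}

\begin{proof}
Replace each edge $e$ by two independent parallel edges: a blue one, open with probability $q'_e$, and a red one, open with probability $(q_e-q'_e)/(1-q'_e)$. At least one of them is open with probability $q_e$. An open self-avoiding path from $0$ to $x$ is either entirely blue, or has a last red edge $(u,v)$. In the second case, an open path from $0$ to $u$, this red edge, and a blue path from $v$ to $x$ occur disjointly. The BK inequality concludes the proof.
\end{proof}

\subsection{Higher moments of the two-point function}

\begin{Lem}\label{lem:moments}
Assume \eqref{eq:MF}. For every $k\geq0$, there is a constant $C=C(d,L,k)$ such that $m_k(p)\leq C\delta^{-1-k/2}$ for $0\leq p<p_c$. In particular, $m_6(p)\lesssim\delta^{-4}$.
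\end{Lem}

\begin{proof}
By H\"older's inequality, $m_i\leq\chi^{1-i/k}m_k^{i/k}$ for $0\leq i\leq k$, so it is enough to treat large $k$. Apply Lemma~\ref{lem:sprinkling} to two constant parameters $p'<p$, multiply by $\jb{x}^k$, and sum over $x$. As $\jb{x}\leq\jb{u}+\jb{x-v}$ when $u\sim v$, we find that $m_k$ is locally Lipschitz on $[0,p_c)$ and that, almost everywhere,
\begin{equation}\label{eq:derivative}
m_k'(p)\leq\frac{D}{1-p_c}\sum_{u,z\in\Z^d}\big(\jb{u}+\jb{z}\big)^k\,\tau_p(0,u)\,\tau_p(0,z).
\end{equation}
Below, $C_k$ denotes constants that may depend on $k$. For $a,b>0$, we have
\begin{equation*}
(a+b)^k\leq2a^k+2b^k+C_k\,a^2b^{k-2}.
\end{equation*}
Indeed, the first two terms suffice if $b/a$ or $a/b$ is at most $2^{1/k}-1$, and otherwise $a$ and $b$ are comparable. Inserting this in \eqref{eq:derivative}, and using \eqref{eq:MF} and H\"older's inequality, we get
\begin{equation*}
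m_k'\leq\frac{4D}{1-p_c}\,\chi\,m_k+C_k\,m_2\,m_{k-2}\leq\frac{A}{\delta}\,m_k+C_k\,\delta^{-2-2/k}\,m_k^{1-2/k},
\end{equation*}
where $A$ does \emph{not} depend on $k$. Take $k\geq2A$. Then $f:=m_k^{2/k}$ satisfies $f'\leq f/\delta+C_k\delta^{-2-2/k}$, that is, $(\delta f)'\leq C_k\delta^{-1-2/k}$. Integrating from $0$ to $p$ gives $\delta f\leq C_k\delta^{-2/k}$, which is the claim.
\end{proof}

\section{The full-space estimate}\label{sec:full}

We assume \eqref{eq:MF} and prove Theorem~\ref{thm:main}, starting with the upper bound.

\begin{proof}[Proof of the upper bound in \eqref{eq:main}]
By monotonicity, it suffices to show that $\P_{p_c}[0\connect{}\Lambda_{n+L}^c]\lesssim n^{-2}$ when $n=10^J$ for an integer $J\geq1$. For $0\leq j\leq J$, set
\begin{equation}
r_j:=(1-2^{-j})\,n,\qquad\delta_j:=p_c\,\frac{100^j}{n^2},\qquad p_j:=p_c-\delta_j.
\end{equation}
Give the edge $e=\{x,y\}$ the parameter $q_e:=p_j$, where $j\leq J$ is the largest index such that $\min(|x|,|y|)\geq r_j$. Since $p_J=0$, all edges with both endpoints outside $\Lambda_n$ are closed under $\P_q$, so that $\C\subset\Lambda_{n+L}$. Lemma~\ref{lem:entropy} yields
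\begin{equation}\label{eq:cost}
\P_{p_c}[0\connect{}\Lambda_{n+L}^c]\lesssim\sum_{j=0}^J\delta_j^2N_j,\qquad\text{where }N_j:=\sum_{|x|\geq r_j}\tau_q(0,x).
\end{equation}

As $q_e\leq p_0$ for all $e$, we have $N_0\leq\chi(p_0)\lesssim n^2$. To bound $N_{j+1}$ for $0\leq j<J$, apply Lemma~\ref{lem:sprinkling} with $q'_e:=\min(q_e,p_j)$. The difference $q_{uv}-q'_{uv}$ is at most $\delta_j$, and it vanishes unless $|v|<r_j+L$. For such $v$ and for $|x|\geq r_{j+1}$, both $\jb{x}$ and $\jb{x-v}$ are at least
\begin{equation*}
w_j:=r_{j+1}-r_j=2^{-j-1}n.
\end{equation*}
Summing over $x$, and using $\tau_{q'}\leq\tau_{p_j}$, Markov's inequality and Lemma~\ref{lem:moments}, we obtain
\begin{equation}\label{eq:layer}
N_{j+1}\lesssim\frac{m_6(p_j)}{w_j^6}+\chi(p_0)\,\delta_j\,\frac{m_6(p_j)}{w_j^6}\lesssim\frac{\delta_j^{-1}+n^2}{(\delta_jw_j^2)^3}\lesssim\frac{n^2}{25^{3j}}.
\end{equation}
Hence \eqref{eq:cost} becomes
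\begin{equation*}
\P_{p_c}[0\connect{}\Lambda_{n+L}^c]\lesssim\frac{1}{n^2}\sum_{j\geq0}\Big(\frac{100^2}{25^3}\Big)^j=\frac{1}{n^2}\sum_{j\geq0}\Big(\frac{16}{25}\Big)^j\lesssim\frac{1}{n^2}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
Let $X:=\sum_{x\in\C\setminus\Lambda_n}\jb{x}^2$ and $p:=p_c-\varepsilon n^{-2}$. By \eqref{eq:MF}, we can fix $\varepsilon=\varepsilon(d,L)\in(0,p_c)$ so small that, for all $n\geq1$,
\begin{equation*}
\E_p[X]\geq m_2(p)-(n+L)^2\chi(p)\geq\tfrac12m_2(p).
\end{equation*}
H\"older's inequality gives $X\leq\mathbf 1_{\{0\leftrightarrow\Lambda_n^c\}}\,|\C|^{2/3}\big(\sum_{x\in\C}\jb{x}^6\big)^{1/3}$, and then
\begin{equation*}
\E_p[X]^3\leq\P_p[0\connect{}\Lambda_n^c]\;\E_p\big[|\C|^2\big]\;m_6(p).
\end{equation*}
Since $\E_p[|\C|^2]\leq\chi(p)^3$ by \eqref{eq:tree}, we conclude from \eqref{eq:MF} and Lemma~\ref{lem:moments} that
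\begin{equation*}
\P_{p_c}[0\connect{}\Lambda_n^c]\geq\frac{m_2(p)^3}{8\,\chi(p)^3\,m_6(p)}\gtrsim\frac{\delta^{-6}}{\delta^{-3}\,\delta^{-4}}=\frac{\varepsilon}{n^2}.\qedhere
\end{equation*}
\end{proof}

\section{The half-space estimate}\label{sec:half}

For Theorem~\ref{thm:half}, we use \eqref{eq:MF} and one further input, due to Duminil-Copin and Panis: for $d>6$ and $L$ large enough,
\begin{equation}\label{eq:hyperplane}
\sum_{x\in\H:\,x_1=i}\tau_p^\H(0,x)\lesssim1\qquad\text{for all }i\geq0\text{ and }p<p_c.
\end{equation}
After translating $x$ to the origin, this is the bound $(\ell^1_\beta)$ of \cite[Section~1.2]{DP24}, which is shown there to hold throughout the subcritical phase. We take $L_0$ large enough for both inputs to hold.

\subsection{Proof of the lower bound}

Cut a self-avoiding path from $0$ to $x$ at a vertex $u$ with smallest first coordinate. Both pieces lie in $u+\H$, so the BK inequality gives $\tau_p(0,x)\leq\sum_u\tau_p^\H(0,-u)\,\tau_p^\H(0,x-u)$. Summing over $x$, we get $\chi^\H(p)\geq\chi(p)^{1/2}\gtrsim\delta^{-1/2}$.

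Let $Y$ be the number of points outside $\Lambda_n$ that are connected to $0$ in $\H$, and let $p:=p_c-\varepsilon n^{-2}$. By \eqref{eq:hyperplane}, we have $\E_p[Y]\geq\chi^\H(p)-Cn$, which is at least $\chi^\H(p)/2$ for a small enough $\varepsilon=\varepsilon(d,L)$. By \eqref{eq:tree}, we have $\E_p[Y^2]\leq\chi^\H(p)\chi(p)^2$. Therefore
\begin{equation*}
\P_{p_c}[0\connect{\H\:}\Lambda_n^c]\geq\frac{\E_p[Y]^2}{\E_p[Y^2]}\geq\frac{\chi^\H(p)}{4\chi(p)^2}\gtrsim\delta^{3/2}\gtrsim\frac{1}{n^3}.
\end{equation*}
This is the lower bound in \eqref{eq:half}.\qed

\subsection{Proof of the upper bound}

We first record the counterpart of Lemma~\ref{lem:moments}.

\begin{Lem}\label{lem:halfmoments}
For $0\leq p<p_c$, we have $\chi^\H(p)\lesssim\delta^{-1/2}$ and $m_6^\H(p)\lesssim\delta^{-7/2}$.
\end{Lem}

\begin{proof}
Let $k\geq6$ and $g:=m_k^\H$. Lemma~\ref{lem:sprinkling} on $\H$ shows that $g$ is locally Lipschitz and satisfies \eqref{eq:derivative} with $\tau_p^\H(0,u)$ in place of $\tau_p(0,u)$. Using $(a+b)^k\leq2a^k+C_kb^k$ and Lemma~\ref{lem:moments}, we find
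\begin{equation}\label{eq:g}
g'\leq\frac{A}{\delta}\,g+C_k\,\chi^\H\,\delta^{-1-k/2},
\end{equation}
with $A$ independent of $k$. Fix $k:=\max(6,2A+2)$, and then $K\geq1$ such that $K^k$ exceeds the constant $C_k$ of \eqref{eq:g}. Splitting the sum that defines $\chi^\H$ according to whether $x_1\leq K\delta^{-1/2}$, we get from \eqref{eq:hyperplane} that
\begin{equation}\label{eq:split}
\chi^\H\leq C\delta^{-1/2}+K^{-k}\delta^{k/2}g.
\end{equation}
Together, \eqref{eq:g} and \eqref{eq:split} give $g'\leq(A+1)g/\delta+C'\delta^{-(k+3)/2}$, so that $(\delta^{k/2}g)'\lesssim\delta^{-3/2}$. Integrating yields $\delta^{k/2}g\lesssim\delta^{-1/2}$. The first claim now follows from \eqref{eq:split}, and the second from $m_6^\H\leq(\chi^\H)^{1-6/k}g^{6/k}$.
\end{proof}

We now run the proof of the upper bound in \eqref{eq:main} on the subgraph induced by $\H$, with the same parameters $q_e$ and with $N_j:=\sum_{|x|\geq r_j}\tau_q^\H(0,x)$. This time $N_0\leq\chi^\H(p_0)\lesssim n$, and \eqref{eq:layer} is replaced by
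\begin{equation*}
N_{j+1}\lesssim\frac{m_6^\H(p_j)}{w_j^6}+\chi^\H(p_0)\,\delta_j\,\frac{m_6(p_j)}{w_j^6}\lesssim\frac{\delta_j^{-1/2}+n}{(\delta_jw_j^2)^3}\lesssim\frac{n}{25^{3j}}.
\end{equation*}
Every term of \eqref{eq:cost} has gained a factor $1/n$. Hence $\P_{p_c}[0\connect{\H\:}\Lambda_{n+L}^c]\lesssim n^{-3}$ for $n=10^J$, and the upper bound in \eqref{eq:half} follows by monotonicity.\qed

\end{document}
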